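\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\ip[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{notation}{Notation}[section]
\newtheorem{ex}{Example}[section]

\begin{document}

\title{The sharp upper bound for $d_{3,2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a convex body $K\subset\R^3$, let $d_{3,2}(K)$ be the least density of a lattice of translates of $K$ that meets every plane. We prove that $d_{3,2}(K)\le\frac{\pi}{6\sqrt2}$, with equality exactly for ellipsoids. This extends Aliev's planar theorem to space and replaces his estimate $\frac{\pi}{4\sqrt3}$ by the optimal one.
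\end{abstract}

\section{Preliminaries}

For a convex body $K\subset\R^n$ we write $|K|$ for its volume, and we call $K$ symmetric if $K=-K$. In that case $h_K$, $\rho_K$ and $K^\circ=\{h_K\le1\}$ denote the support function, the radial function and the polar body. The Euclidean unit ball is $B^n$.

\begin{definition}
A lattice is admissible for a symmetric body $K$ if none of its non-zero points lies in the interior of $K$. The least determinant of such a lattice is $\Delta(K)$. The lattice packing density of $K$ is $\delta_L(K)=|K|/(2^n\Delta(K))$.
\end{definition}

\begin{definition}
The number $d_{n,n-1}(K)$ is the minimum of $|K|/\det\Lambda$ over the lattices $\Lambda$ for which $\Lambda+K$ is non-separable, that is, meets every affine hyperplane.
\end{definition}

\begin{proposition}[Makai \cite{Makai}]\label{dual}
If $K_s=\frac12(K-K)$, then $d_{n,n-1}(K)=2^{-n}|K|\,\Delta(K_s^\circ)$.
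\end{proposition}

Let $S_uK$ be the Steiner symmetral of $K$ with respect to $u^\perp$. We use two classical facts (see \cite{Gruber}). Some sequence of successive symmetrals of $K$ converges to a ball, and symmetrization strictly decreases $\int_K|x|^2dx$ unless $S_uK=K$. We also use the additivity and homotopy invariance of the Brouwer degree, and the following inequality.

\begin{proposition}[Ball \cite{Ball}]\label{ball}
If unit vectors $v_i$ and numbers $c_i>0$ satisfy $\sum c_iv_iv_i^T=I$, then $\det\sum c_it_iv_iv_i^T\ge\prod t_i^{c_i}$ for all $t_i>0$.
\end{proposition}

\begin{definition}
The twelve vectors $\pm e_i\pm e_j\in\R^3$, $i<j$, are called roots. They generate the lattice $D_3$ of integer vectors with even coordinate sum, whose determinant is $2$. The symbol $\sum_r$ denotes a sum over six roots, one from each opposite pair. For a symmetric body $K\subset\R^3$ put
$$
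\Phi(K)=\max_y\,\det M(y),\qquad M(y)=\frac12\sum_r y(r)\,r^T,
$$
where $y$ runs over the odd maps from the set of roots to $K$.
\end{definition}

Replacing $y$ by $-y$ shows that $|\det M(y)|\le\Phi(K)$. The function $\Phi$ is continuous, and $\Phi(K)\Delta(K^\circ)$ is invariant under linear bijections. Note also that $\sum_r rr^T=4I$.

\section{Introduction}

The problem of maximizing $d_{n,n-1}$ over all convex bodies goes back to Makai \cite{Makai}; see also Makai and Martini \cite{MM}. Aliev solved it in the plane and obtained an estimate in space.

\begin{proposition}[Aliev \cite{Aliev}]
In the plane $d_{2,1}(K)\le\frac{\pi\sqrt3}{8}$, with equality exactly for ellipses. In space $d_{3,2}(K)\le\frac{\pi}{4\sqrt3}=0.4534\ldots$
\end{proposition}

\begin{ex}\label{exball}
By Gauss's theorem $\Delta(B^3)=1/\sqrt2$. Hence $d_{3,2}(B^3)=\frac{\pi}{6\sqrt2}=0.3702\ldots$
\end{ex}

Aliev observed that the ball would be extremal if Ulam's packing conjecture held in the form $\delta_L(K)\ge\pi/\sqrt{18}$ for symmetric $K\subset\R^3$. Kallus \cite{Kallus} proved that form of the conjecture for bodies sufficiently close to a ball. We prove the extremality of the ball unconditionally.

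\begin{theorem}\label{main}
Every convex body $K\subset\R^3$ satisfies
$$
d_{3,2}(K)\le\frac{\pi}{6\sqrt2}.
$$
Equality holds if and only if $K$ is an ellipsoid.
\end{theorem}

The minimum of $d_{3,2}$ is $\frac1{12}$ by \cite{Aliev2}, so both extreme values are now known. Applying the theorem to $K^\circ$ gives a weaker form of Ulam's conjecture. We do not prove the conjecture itself.

\begin{corollary}
For a symmetric convex body $K\subset\R^3$ we have $\delta_L(K)\ge\frac{3}{16\sqrt2\,\pi}|K||K^\circ|$, and ellipsoids are the only cases of equality.
\end{corollary}

\begin{ex}
The ball does not maximize $d_{n,n-1}$ for $n=4,5,6,7,8,24$. Let $L_\varepsilon$ be the convex hull of $(1-\varepsilon)B^n$ and $B^n\cap\{|x_1|\le0.99\}$. In these dimensions $\Delta(L_\varepsilon)\ge(1-O(\varepsilon^2))\Delta(B^n)$ by \cite[Lemma 1 and the proof of Theorem 3]{Kallus}. For small $\varepsilon$ the support function of $L_\varepsilon$ equals $1-\varepsilon$ on a fixed spherical cap, so $|L_\varepsilon^\circ|\ge(1+c\varepsilon)|B^n|$ with $c>0$. Thus $d_{n,n-1}(L_\varepsilon^\circ)>d_{n,n-1}(B^n)$.
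\end{ex}

For symmetric $K$, Theorem \ref{main} says that $|K|\Delta(K^\circ)\le\frac{2\sqrt2\pi}{3}=2.9619\ldots$ Macbeath's symmetrization argument for inscribed polytopes \cite{Macbeath} shows that ellipsoids minimize $\Phi(K)/|K|$. This settles the case $\Phi(K)\Delta(K^\circ)\le2$. The main work is the remaining case.

\begin{theorem}\label{alt}
If $K\subset\R^3$ is a symmetric convex body and $\Phi(K)\Delta(K^\circ)>2$, then $|K|\Delta(K^\circ)\le2.96$.
\end{theorem}

To prove it, we inscribe linear images of the set of roots in $K^\circ$ by a degree argument. Topological constructions of this kind are known for equilateral sets \cite{Brass,Dekster}, and our admissibility criteria are of the type introduced by Minkowski \cite{Minkowski}. The spherical harmonic argument in the equality case is adapted from Kallus \cite{Kallus}.

\section{Calculations}

\begin{notation}
In this section $K\subset\R^3$ is a symmetric convex body, and
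$$
T=\{x:\ \max_i|x_i|\le1,\ |x_1|+|x_2|+|x_3|\le2\}
$$
is the cuboctahedron whose vertices are the roots. Its volume is $20/3$.
\end{notation}

\begin{proposition}\label{steiner}
We have $\Phi(S_uK)\le\Phi(K)$ and $\Phi(K)\ge\frac{3}{\sqrt2\,\pi}|K|$.
\end{proposition}

\begin{proof}
Let $|u|=1$, let $x'$ be the projection of $x$ to $u^\perp$, and let $x'+\beta(x')u$ be the midpoint of the chord of $K$ over $x'$. The function $\beta$ is odd. An odd map $y$ into $S_uK$ gives two odd maps into $K$,
$$
y^\pm=y'+\bigl(\beta(y')\pm\ip yu\bigr)u .
$$
The determinant is linear in the row corresponding to $u$, so
\begin{equation}\label{lift}
\det M(y^+)-\det M(y^-)=2\det M(y).
\end{equation}
This proves the first claim. The map $y(r)=r/\sqrt2$ gives $\Phi(B^3)\ge2\sqrt2$, and the second claim follows by repeated symmetrization.
\end{proof}

\begin{proposition}\label{cubo}
If $K\subset T$ and $\Phi(K)\le4.096$, then $|K|\le5.92$.
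\end{proposition}

\begin{proof}
Among the symmetric bodies of volume $|K|$ that satisfy the hypotheses, choose one with the least $\int|x|^2dx$. By Proposition \ref{steiner} it is symmetric in every mirror plane of $T$. So we may assume that $K$ is invariant under the $48$ signed permutations of the coordinates.

Let $a=h_K(1,1,0)$. By symmetry the points $y(r)=ar/2$ belong to $K$, and $M(y)=aI$. Hence $a\le1.6$, and $K$ lies in the polytope $\Pi$ obtained from $T$ by imposing $|x_i|+|x_j|\le1.6$ for $i<j$. The twelve removed pyramids are disjoint, so
$$
|\Pi|=\tfrac{20}3-12\cdot\tfrac23(0.4)^3<6.155.
$$
It suffices to show that $|\Pi\setminus K|\ge0.24$.

We need one more test map. Let $Pe_i=e_{i+1}$, with indices modulo $3$. For $x,\tilde x\in K$ put $y(P^j(e_1+e_2))=P^jx$ and $y(P^j(e_1-e_2))=P^j\tilde x$. Then
$$
2M(y)=(x_1I+x_2P+x_3P^2)(I+P^{-1})+(\tilde x_1I+\tilde x_2P+\tilde x_3P^2)(I-P^{-1}).
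$$
Substituting the cube roots of unity for $P$, we find that $M(y)$ has eigenvalues $x_1+x_2+x_3$, $\lambda$, $\bar\lambda$, where
$\operatorname{Re}(e^{i\pi/6}\lambda)=\frac{\sqrt3}4(x_1-x_3+\tilde x_1-2\tilde x_2+\tilde x_3)$.
Choose $\tilde x$ to maximize the last expression. For every $x\in K$ with positive coordinate sum we get
\begin{equation}\label{test}
(x_1+x_2+x_3)\bigl(x_1-x_3+h_K(2,1,1)\bigr)^2\le\tfrac{16}3\cdot4.096<21.85 .
\end{equation}

We now find two non-overlapping parts of $\Pi\setminus K$ in the chamber $x_1\ge x_2\ge x_3\ge0$. Put $q(t)=(1-t,\,0.6,\,0.16)$. Let $t$ be the least number in $[0,0.09]$ with $q(t)\in K$, and let $t=0.09$ if there is none. Then $q(t)$ is not interior to $K$. It is the centre of the parallelepiped
$$
0\le1-x_1\le2t,\qquad0\le1.6-x_1-x_2\le2t,\qquad0\le x_3\le0.32,
$$
which lies in $\Pi$ and in the chamber. At least half of this parallelepiped is outside $K$. Its $48$ images therefore contribute at least $30.72\,t^2$ to $|\Pi\setminus K|$. This is enough if $t=0.09$.

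Suppose $t<0.09$. Then $q(t)\in K$, and \eqref{test} gives
$$
3-h_K(2,1,1)\ge3.84-t-\sqrt{\frac{21.85}{1.76-t}}\ge0.316-2.04\,t .
$$
The second inequality holds at $t=0$ and $t=0.09$, and hence in between by concavity. Put $\varepsilon=0.316-2.04\max(t,0.03)$, so that $0.13<\varepsilon<0.26$.

Use the coordinates $u=1-x_1$, $v=2-x_1-x_2-x_3$ and $x_3$; the Jacobian is $1$. The points with $u+v<\varepsilon$ are outside $K$. The part of $\Pi$ in the chamber with $x_3\ge0.32$ is given by
$$
u,v\ge0,\qquad\max(0.4-v,\ 2u-v,\ 0.32)\le x_3\le\tfrac12(1+u-v).
$$
So the second contribution to $|\Pi\setminus K|$ is at least
\begin{multline*}
48\iint_{u,v\ge0,\ u+v<\varepsilon}\Bigl(0.1+\frac{u+v}2-(v-0.08)_+-(2u-0.4)_+\Bigr)du\,dv\\
=2.4\varepsilon^2+8\varepsilon^3-8(\varepsilon-0.08)^3-16(\varepsilon-0.2)_+^3
\ \ge\ 4.32\,\varepsilon^2-0.1536\,\varepsilon .
\end{multline*}
If $t\le0.03$, then $\varepsilon=0.2548$ and this exceeds $0.24$. Otherwise the two contributions add up to at least $0.3828-5.257t+48.69t^2$, whose minimum also exceeds $0.24$.
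\end{proof}

\begin{proposition}\label{integral}
Let $0<b\le\frac13$, $0<c\le1$ and $p=bc$, and suppose that $1+p\ge1/0.87$. For $0\le\zeta\le1$ let $F(\zeta)$ be twice the area of the polygon
$$
\{(s,\mu):\ s,\mu\ge0,\quad s+\mu\le2-c\zeta,\quad s+b\mu\le2-\zeta,\quad b\mu\le1-\zeta\}.
$$
If $0<h\le1$ and a measurable function $g$ on $[0,h]$ satisfies $0\le g\le\min\bigl((1+p)F,\,4/h\bigr)$, then $2\int_0^hg\le5.92$.
\end{proposition}

\begin{proof}
Substitute $X=\zeta+b\mu$ and $Y=c\zeta+\mu$. Then $\frac{1-p}2\int_0^1F$ is the integral of $2-\max(X,Y)$ over the rectangle $[0,1]\times[0,2]$ with the triangles $Y<cX$ and $X<bY$ removed. This integral equals $\frac{11}6-\frac{2c}3-\frac{4b}3$. Thus
$$
2\int_0^hg\le V:=2(1+p)\int_0^1F=\frac{(1+p)(22-8c-16b)}{3(1-p)}.
$$

\emph{Case $c\ge0.8$.} Put $E(b,c)=17.76(1-bc)-(1+bc)(22-8c-16b)$. For $b\le\frac13$ we have
$$
\partial_cE\ge8-26.96b+16b^2>0,\qquad E(b,0.8)=2.16-10.688b+12.8b^2>0 .
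$$
Hence $E>0$, which means that $V<5.92$.

\emph{Case $c\le0.8$.} The number $x=\sqrt{2p}$ lies in $[0.546,0.82]$, and $c+2b\ge2x$. Therefore
$$
V\le\frac{(2+x^2)(22-16x)}{3(2-x^2)}\le5.971 .
$$
The last inequality holds because $16x^3-39.913x^2+32x-8.174$ is concave on this interval and positive at its ends.

The function $F$ decreases when $b$ or $c$ increases. Taking $b=\frac13$, and $c=0.8$ or $c=1$ respectively, we get for $0\le\zeta\le0.2$
$$
F(\zeta)\ge(2-0.8\zeta)^2-0.06\zeta^2\ge4-3.2\zeta,\qquad F(1-\zeta)\ge6\zeta-3\zeta^2 .
$$
Extend $g$ by zero to $[0,1]$, and put $w=\min(1-h,0.13)$ and $\delta=0.13-w$. If $\delta>0$, then $h=1-w$, and $(1-\delta)(1-w)\ge0.87$ gives $g\le4(1+p)(1-\delta)$. In all cases
\begin{align*}
V-2\int_0^hg&\ge2(1+p)\Bigl(\int_0^{1.25\delta}(4\delta-3.2\zeta)\,d\zeta+\int_0^w(6\zeta-3\zeta^2)\,d\zeta\Bigr)\\
&\ge\frac{5\delta^2+5.7w^2}{0.87}\ge\frac{0.13^2}{0.87\,(1/5+1/5.7)}>0.051 .\qedhere
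\end{align*}
\end{proof}

\section{Proof of Theorem \ref{main} (inequality part)}

\begin{notation}
For a symmetric body $K\subset\R^3$ we write $\|x\|=h_K(x)$ and $\Delta=\Delta(K^\circ)$.
\end{notation}

\begin{lemma}\label{adm}
\textup{(a)} Let $A$ be invertible, with $\|Ar\|=1$ for all roots $r$ and $\|2Ae_k\|\ge1$ for all $k$. Then $\Delta\le2|\det A|$.

\textup{(b)} Let $w_1,w_2,w_3$ be linearly independent, with $\|w_i\|\le1$ and $\|w_1\pm w_2\pm w_3\|\ge2$ for all signs. Then the parallelepiped $\{x:|\ip x{w_i}|\le\|w_i\|,\ i=1,2,3\}$, which contains $K$, has volume at most $4/\Delta$.
\end{lemma}

\begin{proof}
(a) We show that $\|Av\|\ge1$ for $v\in D_3\setminus\{0\}$. By symmetry let $v_1\ge v_2\ge v_3\ge0$. Then $v$ is a non-negative integer combination of $e_1+e_2$, $e_1+e_3$ and one of $e_2+e_3$, $2e_1$. The claim is clear for multiples of $2e_1$. Otherwise some root $r$ occurs in the combination, and we take $x\in K$ with $\ip x{Ar}=1$. For each of the other two generators $r'$ the difference $r-r'$ is a root, so $\ip x{Ar'}\ge0$. Hence $\ip x{Av}\ge1$.

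(b) In the coordinates $x_i=\ip x{w_i}/\|w_i\|$ the parallelepiped is $[-1,1]^3$. We must show that $\Delta\le\frac12$ in these coordinates. For any signs $\epsilon_i$ there is $x\in K$ with $\sum\|w_i\|\epsilon_ix_i\ge2$. The three terms are at most $1$, so they are non-negative, and $\sum(1-\epsilon_ix_i)\le1$. Taking for $\epsilon_i$ the signs of a vector $v$, we obtain $\|v\|\ge\sum|v_i|-\max|v_i|$. Also $\|e_i\|=1$. So the lattice $\Z^3\cup(\Z+\frac12)^3$, of determinant $\frac12$, is admissible for $K^\circ$.
\end{proof}

We now turn to Theorem \ref{alt}. By approximation we may assume that $K^\circ$ is strictly convex. Fix a map $y$ at which $\Phi(K)$ is attained. After a linear transformation of $K$ we have
$$
M(y)=I,\qquad\Phi(K)=1,\qquad\Delta>2 .
$$
These assumptions remain in force through Lemma \ref{far}. For every matrix $A$ we have $\operatorname{tr}A=\frac12\sum_r\ip{y(r)}{Ar}$. Consequently
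\begin{equation}\label{trace}
\ip{y(r)}{Ar}\le1\text{ for all roots }r\quad\Longrightarrow\quad\operatorname{tr}A\le3 .
\end{equation}
If moreover the eigenvalues of $A$ are positive, then $\det A\le1$.

\begin{lemma}\label{sing}
If $A$ is singular, $A(e_1\pm e_2)\ne0$, and the four vectors $A(e_3\pm e_1)$, $A(e_3\pm e_2)$ have length $1$ in a strictly convex norm, then $Ae_3=0$.
\end{lemma}

\begin{proof}
The four vectors are the vertices of a parallelogram with centre $Ae_3$ and non-zero sides. It is non-degenerate, since a line meets the unit sphere in at most two points. Its plane is therefore the image of $A$, which contains the origin. In a symmetric strictly convex disc, two distinct parallel chords of equal length are opposite to each other. So the centre is $0$.
\end{proof}

Let $\mathcal P$ be the six-dimensional open cone of positive definite matrices. A \emph{section} is a continuous map $\sigma$ from $\mathcal P$ to the matrices of positive determinant such that $\sigma(Q)^T\sigma(Q)=Q$. Any two sections are homotopic, because $\mathcal P$ is contractible and $SO(3)$ is connected. A flag (a line contained in a plane, both through $0$) determines a \emph{flag section} by the Cholesky decomposition: $\sigma(Q)$ preserves the flag and has positive eigenvalues. This section depends continuously on the flag.

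Given a section, we regard
\begin{equation}\label{sys}
\|Ar\|=1\quad\text{for all roots }r,\qquad A=\sigma(Q),
\end{equation}
as six equations in $Q\in\mathcal P$. Lemma \ref{sing}, applied to each coordinate, shows that no singular matrix satisfies them. So the solutions stay in a compact subset of $\mathcal P$, even while the norm is deformed linearly to the Euclidean one. The Euclidean equations $r^TQr=1$ have exactly one solution, and it is non-degenerate. Hence the system \eqref{sys} has degree $\pm1$.

Put $U_k=\{Q:\|2\sigma(Q)e_k\|<1\}$. Let $N_k$ be the degree of \eqref{sys} on $U_k$, which is defined if no solution has $\|2Ae_k\|=1$.

\begin{lemma}\label{degree}
For flag sections the numbers $N_k$ are defined and independent of the flag, and $N_1+N_2+N_3=\pm1$. Moreover, some linear image $K'$ of $K$ satisfies $K'\subset T$ and $\Delta(K'^\circ)=\frac12$.
\end{lemma}

\begin{proof}
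For a flag section every solution has $\det A\le1$ by \eqref{trace}. Since $\Delta>2$, Lemma \ref{adm}(a) gives $\|2Ae_k\|<1$ for some $k$. For $j\ne k$ the triangle inequality then gives $\|2Ae_j\|>1$. The space of flags is connected, so the first assertion follows.

We claim that for some section and some $k$ there is a solution with $\|2Ae_k\|=1$. Otherwise each $N_k$ would be the same for all sections. Let $P$ be the cyclic permutation of the coordinates and put $\sigma'(Q)=\sigma(PQP^T)P$. The systems for $\sigma'$ and $\sigma$ differ by a linear change of $Q$ and a permutation of the equations. Both have order three and so preserve orientation. Thus $N_k(\sigma')=N_{k+1}(\sigma)$, and $N_1=N_2=N_3$. This is impossible, as their sum is $\pm1$.

Take such a solution, say with $k=1$. Lemma \ref{adm}(b) applies to the unit vectors
\begin{equation}\label{frame}
w_1=2Ae_1,\qquad w_2=A(e_2+e_3),\qquad w_3=A(e_2-e_3),
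\end{equation}
for which $\|w_1\pm w_2\pm w_3\|=2$. In the coordinates $\ip x{w_i}$ we get $K\subset T$ and $\Delta\le\frac12$. It remains to shrink $K$ until $\Delta=\frac12$.
\end{proof}

Number the coordinates so that $N_1\ne0$. Since $M(y)e_1=e_1$, the four vectors $y(e_1\pm e_2)$, $y(e_1\pm e_3)$ have sum $2e_1$. Exchanging the last two coordinates if necessary, we may assume that
\begin{equation}\label{plane}
\ip{y_++y_-}{e_1}\ge1,\qquad\text{where }y_\pm=y(e_1\pm e_2).
\end{equation}

\begin{notation}
Let $H=e_3^\perp$ and $\varphi(x)=(\ip{y_+}x,\ip{y_-}x)$ for $x\in H$. Let $\mathcal S$ be the set of matrices $A$ of positive determinant that preserve $H$ and its orientation and satisfy
$$
\|A(e_3\pm e_1)\|=\|A(e_3\pm e_2)\|=1,\qquad\ip{y_\pm}{A(e_1\pm e_2)}=1,\qquad\|2Ae_1\|\le1 .
$$
\end{notation}

For $A\in\mathcal S$ we have $\|A(e_1\pm e_2)\|\ge1$, so Lemma \ref{adm}(b) applies to the vectors \eqref{frame}. Strict convexity gives $\|2Ae_2\|<2$. It follows that
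\begin{equation}\label{uv}
\varphi(2Ae_1)=(u,v),\qquad\varphi(2Ae_2)=(2-u,\,v-2),\qquad0<u,v\le1 .
\end{equation}
The determinant of these two vectors is $-2(u+v-uv)\ne0$. In particular, $\varphi$ is a bijection if $\mathcal S$ is non-empty.

\begin{lemma}\label{exits}
There are $A_1,A_2\in\mathcal S$ with $\|2A_je_1\|=1$ such that $e_1$ is a positive combination of $A_1e_1$ and $A_2e_1$, and every positive combination of these two vectors is parallel to $Ae_1$ for some $A\in\mathcal S$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the section of the flag $\R e_1\subset H$. For $r=e_1\pm e_2$ deform the equation in \eqref{sys} to
$$
(1-s)\|Ar\|+s\ip{y(r)}{Ar}=1,\qquad0\le s\le1 .
$$
It implies $\ip{y(r)}{Ar}\le1\le\|Ar\|$. The matrices that solve the deformed system and have $\|2Ae_1\|\le1$ form a compact set, because the other four roots span $\R^3$. They are non-singular by Lemma \ref{sing}, since $Ae_3=0$ would give $\|2Ae_1\|=2$. A solution $A=\sigma(Q)$ with $\|2Ae_1\|=1$ would give $\Delta\le2\det A\le2$, by Lemma \ref{adm}(b) and \eqref{trace}. So there is none, and at $s=1$ the degree on $U_1$ is still $N_1\ne0$.

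Keep $s=1$ and replace $\sigma$ by $R_\theta\sigma$, where $R_\theta$ is the rotation through $\theta$ about $e_3$. The solutions with $\|2Ae_1\|\le1$ belong to $\mathcal S$, and $Ae_1$ has direction $R_\theta e_1$. By \eqref{uv} they exist only when $R_\theta e_1$ lies in the angle $\varphi^{-1}((0,\infty)^2)$. This angle contains $e_1$ and is smaller than $\pi$, so there are none for $\theta=\pm\pi$.

By homotopy invariance and compactness, there are a least $\theta_1>0$ and a greatest $\theta_2<0$ that admit solutions $A_1,A_2$ with $\|2A_je_1\|=1$. For $\theta_2<\theta<\theta_1$ the degree is $N_1$, so a solution in $\mathcal S$ exists. In particular $\theta_1-\theta_2<\pi$, and the lemma follows.
\end{proof}

\begin{notation}
Put $z_j=2A_je_1$, $m_j=2A_je_2$, $t_j=\ip{A_je_3}{e_3}>0$ and $n_j=[z_j,m_j]>0$, where $[\cdot,\cdot]$ is the determinant in $H$. For weights $\alpha_1,\alpha_2\ge0$ with sum $1$, let $A,z,m,t$ be the weighted means of $A_j,z_j,m_j,t_j$, and let $n=[z,m]$. Define $\tau$, which does not depend on the weights, by
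$$
n=\alpha_1^2n_1+\alpha_2^2n_2+\tau\alpha_1\alpha_2\sqrt{n_1n_2}.
$$
\end{notation}

Lemma \ref{adm}(b) gives $t_jn_j=4\det A_j\ge2\Delta$. Formula \eqref{uv} remains true for the mean $A$. Hence, with $(u,v)=\varphi(z)$ and a constant $\kappa>0$ depending only on $\varphi$,
\begin{equation}\label{n}
n=\kappa\bigl(1-(1-u)(1-v)\bigr)>0,\qquad n_j\le\kappa .
\end{equation}

\begin{lemma}\label{near}
If $\tau\ge1.48$, then $\Delta\le2.048$.
\end{lemma}

\begin{proof}
By Lemma \ref{exits} we can choose the weights so that $Ae_1=\lambda e_1$ with $\lambda>0$. As $n,t>0$, all eigenvalues of $A$ are positive. Also $\operatorname{tr}A\le3$ by \eqref{trace}. Put $\eta=1-\frac{u+v}2\in[0,1)$. By \eqref{plane} we have $\lambda\le1-\eta$, so
$$
\det A\le\lambda\Bigl(\frac{3-\lambda}2\Bigr)^2\le(1-\eta)\Bigl(1+\frac\eta2\Bigr)^2 .
$$
Let $\nu=n/(\alpha_1\sqrt{n_1}+\alpha_2\sqrt{n_2})^2$. From \eqref{n} we get $\nu\ge1-\eta^2$, and from $\tau\ge1.48$ we get $\nu\ge1-\frac{0.52}4=0.87$. H\"older's inequality gives
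$$
4\det A=tn\ge\nu\Bigl(\sum\alpha_j(t_jn_j)^{1/3}\Bigr)^3\ge2\nu\Delta .
$$
Therefore
$$
\frac\Delta2\le\frac{(1-\eta)(1+\eta/2)^2}{\max(1-\eta^2,\ 0.87)} .
$$
For $\eta^2\le0.13$ the right side equals $1+\frac{\eta^2}{4(1+\eta)}<1.024$, and for larger $\eta$ it decreases.
\end{proof}

\begin{lemma}\label{far}
If $\tau\le1.48$, then $|K|\Delta\le2.96$.
\end{lemma}

\begin{proof}
The quantity $[z,\alpha_1m_1-\alpha_2m_2]$ equals $n_1$ at $\alpha_1=1$ and $-n_2$ at $\alpha_2=1$. Choose positive weights for which it vanishes. Then for some real $a,b,c$
\begin{equation}\label{abc}
\alpha_1z_1-\alpha_2z_2=az+bm,\qquad\alpha_1m_1-\alpha_2m_2=-cz .
\end{equation}
Equivalently,
\begin{equation}\label{abc2}
\begin{aligned}
2\alpha_1z_1&=(1+a)z+bm,&\qquad2\alpha_1m_1&=m-cz,\\
2\alpha_2z_2&=(1-a)z-bm,&2\alpha_2m_2&=m+cz .
\end{aligned}
\end{equation}
We verify the hypotheses of Proposition \ref{integral}.

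Put $p=bc$. Taking determinants in \eqref{abc2} gives $\sum\alpha_j^2n_j=\frac12(1+p)n$. Since $\tau\le1.48$, we have $n\le1.74\sum\alpha_j^2n_j$, that is, $1+p\ge1/0.87$. In particular $b$ and $c$ have the same sign. Exchanging the indices $1,2$ if necessary, we assume that both are positive. The Cauchy--Schwarz inequality gives $(\sum\alpha_j/n_j)(\sum\alpha_j^2n_j)\ge(\sum\alpha_j^{3/2})^2\ge\frac12$. Hence
\begin{equation}\label{tn}
tn\ge2\Delta\,n\sum\frac{\alpha_j}{n_j}\ge\frac{2\Delta}{1+p}.
\end{equation}

Write $\varphi(z_j)=(u_j,v_j)$. Apply $\varphi$ to the second equation in \eqref{abc} and add the two coordinates. We obtain $c(u+v)=\alpha_1(u_1-v_1)-\alpha_2(u_2-v_2)$, so $c\le1$. The first equation gives $b[m,z]=2\alpha_1\alpha_2[z_1,z_2]$, that is,
$$
b=\frac{\alpha_1\alpha_2(u_1v_2-u_2v_1)}{u+v-uv}\le\frac{XY}{X+Y-XY},\qquad\text{where }X=\alpha_1u_1\le u,\quad Y=\alpha_2v_2\le v .
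$$
As $X+Y\le1$, we have $1/X+1/Y\ge4$, so $b\le\frac13$.

Use the coordinates $\zeta=\ip xz$ and $\mu=\ip xm$ on $H$, and let $h=\|z\|\le1$. Let $l(\zeta,\mu)$ be the length of the chord of $K$ through $x\in H$ parallel to $e_3$, and put
$$
g(\zeta)=\frac{2\Delta}n\int l(\zeta,\mu)\,d\mu,\qquad\text{so that}\qquad2\Delta|K|=2\int_0^hg .
$$
By Lemmas \ref{exits} and \ref{adm}(b), $K$ lies in a parallelepiped of volume at most $4/\Delta$ with two facets in the planes $\ip xz=\pm h$. Comparing the sections parallel to these facets, we get $g\le4/h$.

The vectors $z_j$, $A_je_3\pm z_j/2$ and $A_je_3\pm m_j/2$ belong to $K^\circ$. Testing them on the two ends of a chord shows that, wherever $l>0$,
$$
|\ip x{z_j}|\le1,\qquad|\ip x{z_j}|\le2-t_jl,\qquad|\ip x{m_j}|\le2-t_jl .
$$
Fix $\zeta\ge0$ and $s>0$, and consider the set of $\mu$ with $tl(\zeta,\mu)>s$. By \eqref{abc2}, the third inequality confines this set to the interval
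$$
c\zeta-2\alpha_1(2-t_1s/t)\le\mu\le2\alpha_2(2-t_2s/t)-c\zeta,
$$
of length $2(2-s-c\zeta)_+$. In the same way the second and first inequalities confine it to intervals of lengths $2(2-s-\zeta)_+/b$ and $2(1-\zeta)_+/b$. Integrating over $s$ gives $t\int l\,d\mu\le F(\zeta)$. By \eqref{tn} we conclude that $g\le(1+p)F$, and Proposition \ref{integral} gives $2\Delta|K|\le5.92$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{alt}]
If $\tau\le1.48$, apply Lemma \ref{far}. Otherwise $\Phi(K)\Delta(K^\circ)\le2.048$ by Lemma \ref{near}. The body $K'\subset T$ of Lemma \ref{degree} then has $\Phi(K')\le4.096$. By Proposition \ref{cubo}, $|K|\Delta(K^\circ)=\frac12|K'|\le2.96$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (inequality part)]
The Brunn--Minkowski inequality gives $|K|\le|K_s|$. So by Proposition \ref{dual} it suffices to show that $|K|\Delta(K^\circ)\le\frac{2\sqrt2\pi}3$ for symmetric $K$. If $\Phi(K)\Delta(K^\circ)\le2$, this follows from Proposition \ref{steiner}. Otherwise it follows from Theorem \ref{alt}, since $2.96<\frac{2\sqrt2\pi}3$.
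\end{proof}

\section{The equality case}

\begin{notation}
Integrals over $S^2$ and $SO(3)$ are taken with respect to the invariant probability measures. For a bounded measurable even function $f$ on $S^2$, let $f_l$ be its spherical harmonic component of degree $l$, and put $\widehat f(R)=\sum_rf(Rr/\sqrt2)$ for $R\in SO(3)$. A symmetric body $K$ is called extremal if $|K|=|B^3|$ and $\Phi(K)=2\sqrt2$.
\end{notation}

By Proposition \ref{steiner}, the symmetrals of an extremal body are extremal. So are its images under $SL(3)$. The next lemma is essentially due to Kallus \cite{Kallus}; we include a proof.

\begin{lemma}\label{harm}
There is $\gamma>0$ such that $\int\widehat f^{\,2}\ge\gamma\int(f-f_2)^2$ for all such $f$.
\end{lemma}

\begin{proof}
The line of a root makes the angle $60^\circ$ with four of the other root lines and $90^\circ$ with the fifth. By the Funk--Hecke formula,
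$$
\int\widehat f^{\,2}=6\sum_{l\text{ even}}c_l\int f_l^2,\qquad c_l=1+4P_l(\tfrac12)+P_l(0),
$$
where $P_l$ is the Legendre polynomial. In particular $c_l\ge0$ for even $l$. Also $c_0=6$ and $c_l\to1$, so it suffices to show that $c_l\ne0$ for $l>2$.

We use the expansion $P_l(x)=\sum_{k=0}^l\binom{l+k}{2k}\binom{2k}k\bigl(\frac{x-1}2\bigr)^k$. The $2$-adic valuation of $\binom{2k}k$ is the binary digit sum $s(k)$, and $s(k+1)\le s(k)+1$. Hence $4P_l(\frac12)$ has valuation exactly $s(l)-2l+2$, while $1+P_l(0)$ has valuation at least $s(l)-l$. For $l>2$ they cannot cancel.
\end{proof}

\begin{lemma}\label{local}
If extremal bodies $K_j$ converge to $B^3$, then $K_j$ is an ellipsoid for large $j$.
\end{lemma}

\begin{proof}
Let $G_j$ maximize $\int\log\rho_{GK_j}$ over a fixed compact neighbourhood of $I$ in the set of positive definite matrices $G$ of determinant $1$. For $B^3$ the only maximizer is $I$, by Jensen's inequality. So $G_j\to I$. Replacing $K_j$ by $G_jK_j$, we may assume for large $j$ that $I$ is a local maximizer in $SL(3)$. Put $f=\log\rho_{K_j}$. A change of variables gives
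$$
\int\log\rho_{GK_j}=\int\bigl(f(v)+\log|Gv|\bigr)|Gv|^{-3}dv .
$$
Differentiating at $G=I$, we get $\int f(v)\ip{Xv}v\,dv=0$ for all traceless $X$. Thus $f_2=0$.

Given $R\in SO(3)$, let $y(r)$ be the boundary point of $K_j$ in the direction $Rr$. Proposition \ref{ball} gives $\det M(y)\ge2\sqrt2\exp(\widehat f(R)/2)$, so $\widehat f\le0$. For large $j$ we have $1=\int e^{3f}\le1+3\int f+6\int f^2$, so $-\int f\le2\int f^2$. By Lemma \ref{harm},
$$
\gamma\int f^2\le\int\widehat f^{\,2}\le6\max|f|\int(-\widehat f)\le72\max|f|\int f^2 .
$$
Since $\max|f|\to0$, we get $f=0$ for large $j$.
\end{proof}

\begin{lemma}\label{back}
If $K$ is extremal and $S_uK$ is an ellipsoid, then $K$ is an ellipsoid.
\end{lemma}

\begin{proof}
After a map in $SL(3)$ preserving $\R u$ and $u^\perp$, we have $S_uK=B^3$. Use the notation from the proof of Proposition \ref{steiner} with $y(r)=Rr/\sqrt2$, $R\in SO(3)$. Then $M(y)=\sqrt2R$. Since $|\det M(y^\pm)|\le2\sqrt2$, formula \eqref{lift} forces $\det M(y^+)=2\sqrt2$. On the other hand, $M(y^+)-M(y)$ has rank at most one, and
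$$
\det M(y^+)=2\sqrt2\bigl(1+\tfrac12\widehat f(R)\bigr),\qquad\text{where }f(x)=\beta(x')\ip xu .
$$
Thus $\widehat f=0$, and by Lemma \ref{harm} the even function $f$ agrees almost everywhere with a quadratic form. This form changes sign under the reflection in $u^\perp$, so it equals $\ip a{x'}\ip xu$ for some vector $a$. Hence $\beta$ is linear, and $K$ is the image of $B^3$ under a shear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (the equality case)]
Ellipsoids give equality by Example \ref{exball}. Conversely, let $d_{3,2}(K)=\frac\pi{6\sqrt2}$. Then $|K|=|K_s|$, so a translate of $K$ is symmetric by the equality case of the Brunn--Minkowski inequality. We may assume that $K=-K$ and $|K|=|B^3|$, and then $\Delta(K^\circ)=1/\sqrt2$. Theorem \ref{alt} gives $\Phi(K)\le2\sqrt2$, so $K$ is extremal by Proposition \ref{steiner}.

Take successive symmetrals of $K$ converging to $B^3$. One of them is an ellipsoid by Lemma \ref{local}. Applying Lemma \ref{back} finitely many times, we conclude that $K$ is an ellipsoid.
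\end{proof}

\end{document}
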